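\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cob}{\mathcal{C}ob_{\bullet/\ell}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\eps}{\epsilon}

\title[Mutation invariance by a change of variables]{Mutation invariance of Khovanov homology over $\Ftwo$ by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wehrli's theorem on the mutation invariance of the formal Khovanov bracket over $\Ftwo$. The brackets of any two mutant diagrams are identified by a single linear change of variables.
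\end{abstract}
\maketitle

\section{Introduction}
Khovanov's categorification of the Jones polynomial \cite{Kho00} and its deformation by Lee \cite{Lee05} can both be recovered from a complex of cobordisms, the formal Khovanov bracket of Bar-Natan \cite{BN05a}. Over the integers, Khovanov homology can distinguish mutant links \cite{Weh03}. Over $\Ftwo$, Wehrli \cite{Weh10} completed a plan of Bar-Natan \cite{BN05b} and showed that component-preserving mutations do not change the homotopy type of the bracket. We give a new proof of this result, in which the hypothesis on components plays no role:

\begin{theorem}\label{thm:main}
If two oriented links are related by a Conway mutation, component-preserving or not, then their formal Khovanov brackets over $\Ftwo$ have the same graded homotopy type.
\end{theorem}

The bracket meant here is the dotted one of \cite{Weh10}, which specializes to Khovanov homology and to Lee homology over $\Ftwo$. The proof takes only a few lines to describe. Attach a variable to each edge of the diagram, so that every resolution corresponds to a quotient of one fixed ring. Let $w$ be the sum of the variables of two outside edges whose endpoints are exchanged by the mutation. Now substitute
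\[
x\longmapsto x+w
\]
for every variable $x$ inside the mutated tangle. The relations and the saddle map at a crossing only involve sums of two variables from the same side, so they are unchanged. The four relations that glue the inside to the outside turn into those of the mutant.

Several other proofs of mutation invariance over $\Ftwo$ are known. Wehrli reduces to a special kind of mutation, deloops the inner tangle, and moves dots along an outer strand by a product of maps built from homotopies. Bloom \cite{Blo10} reconstructs the odd Khovanov complex from the linking matrix of a one-circle resolution. Lambert-Cole \cite{LC17} compares homology groups by means of skein exact triangles and a connected sum formula, and Saltz \cite{Sal18} treats a class of Khovanov--Floer theories. The shortest proof we know of is due to Kotelskiy, Watson and Zibrowius \cite{KWZ19}. They find a basis for the morphism spaces between crossingless four-ended tangles, and show, by comparing a dotted with an undotted cobordism category, that mutation acts on this basis by signs. Recently they went much further, proving that reduced Khovanov homology over any field is invariant under component-preserving mutation \cite{KWZ26}. Arbitrary mutations over $\Ftwo$ are already treated in \cite{Blo10,KWZ19}, so what we offer is the proof rather than the statement. It uses no tangle complexes, gluing theorem, homotopies or exact sequences. It applies to the given diagrams without preparation, and to all three axes at once.

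The ingredients have the following precedents. Edge variables are familiar from \cite{KR08,HN13}. Writing a merge as a projection and a split as a multiplication is the point of view of \cite{ORS13}, and differences across crossings are the generators used in \cite{Blo10}. The closest relative of our substitution is Wehrli's dot rotation formula; see Remark~\ref{rem:taylor}.

Section~\ref{s:mutation} fixes the conventions for mutation and reduces Theorem~\ref{thm:main} to a statement about diagrams. Section~\ref{s:bracket} recalls standard facts about the bracket. The new argument occupies Section~\ref{s:translation}, where the substitution is defined, and Section~\ref{s:proof}, where it is shown to give an isomorphism of complexes.

\section{Conway mutation}\label{s:mutation}
Let $\mathcal{D}\subset\R^2=\mathbb{C}$ be the closed unit disk, and let $P=\{a,b,c,d\}$ consist of the points $\exp(i\pi n/4)$ for $n=1,3,5,7$. Write $R_x,R_y,R_z$ for the half-turns of $\R^3$ about the coordinate axes. Each of them permutes $P$ as a product of two disjoint transpositions.

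\begin{definition}\label{def:mutation}
Let $L=T\cup T'$ be an oriented link diagram, where $T$ is a tangle diagram in $\mathcal{D}$, $T'$ is a tangle diagram outside of $\mathcal{D}$, and $\partial T=\partial T'=P$. For $R\in\{R_x,R_y,R_z\}$, let $R(T)$ be the diagram of the rotated tangle. We call $L':=R(T)\cup T'$ a \emph{mutant} of $L$. If the orientations do not match along $P$, then all strands of $R(T)$ are reversed. Two links are related by a \emph{Conway mutation} if they have diagrams $L$ and $L'$ of this form.
\end{definition}

\begin{remark}\label{rem:crossings}
The rotation gives a bijection between the crossings of $L$ and those of $L'$. It preserves signs, and it takes $0$-resolutions to $0$-resolutions. For $R_z$ this is clear. Each of $R_x$ and $R_y$ acts on $T$ by a planar reflection followed by a switch of all crossings, and each of these two steps changes the signs and exchanges the resolutions. Reversing all strands of $R(T)$ affects neither signs nor resolutions.
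\end{remark}

Since the graded homotopy type of the bracket $Kh(L)$ depends only on the link represented by $L$ \cite{BN05a}, Theorem~\ref{thm:main} is a consequence of the following proposition.

\begin{proposition}\label{prop:main}
If $L'$ is a mutant of the diagram $L$, then the graded complexes $Kh(L)$ and $Kh(L')$ are isomorphic.
\end{proposition}

\section{The formal Khovanov bracket}\label{s:bracket}
Nothing in this section is new or concerns mutation. See \cite[Sections 9 and 11.2]{BN05a} and \cite{Kho06}, or the summary at the beginning of \cite{KS25}.

\subsection{Dotted cobordisms}
The objects of the category $\Cob$ are closed $1$-manifolds $O\subset\R^2$ with a formal degree shift $\{n\}$. Its morphisms are $\Ftwo$-linear combinations of isotopy classes of dotted cobordisms in $\R^2\times[0,1]$, subject to three local relations:
\begin{itemize}
\item[(S)] a sphere without dots equals $0$;
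\item[(D)] a sphere with one dot equals $1$;
\item[(N)] a neck equals the sum of the two surfaces obtained by compressing it and putting a dot on one of the two new disks.
\end{itemize}
A cobordism $S\colon O_1\{n_1\}\to O_2\{n_2\}$ with $m$ dots has degree $\chi(S)-2m+n_2-n_1$. Let $t$ be the sphere with three dots. The relations allow one to replace two dots on a component by a factor of $t$, so a sphere with two dots equals $0$. The endomorphism ring of $\emptyset$ is $k:=\Ftwo[t]$.

\subsection{The bracket}
A \emph{state} $\eps$ of a link diagram $L$ assigns $0$ or $1$ to each crossing. Let $L_\eps$ be the corresponding resolution, $|\eps|$ the number of $1$'s, and $n_\pm$ the numbers of positive and negative crossings. The \emph{formal Khovanov bracket} is the complex
\[
Kh(L)^i:=\bigoplus_{|\eps|=i+n_-}L_\eps\{|\eps|+n_+-2n_-\}
\]
in the additive closure of $\Cob$. Its differential is the sum of the saddles $S\colon L_\eps\to L_{\eps'}$, where $\eps'$ is obtained from $\eps$ by changing a single $0$ to $1$.

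\subsection{Passing to modules}
Let $\sF:=\Hom(\emptyset,-)$, a functor from $\Cob$ to graded $k$-modules. The next lemma says that $\sF$ is the usual TQFT and that it loses no information. We include the proof, which is Bar-Natan's delooping argument \cite{BN07}.

\begin{lemma}\label{lem:tqft}
Let $O$ and $O'$ be closed $1$-manifolds in $\R^2$.
\begin{enumerate}
\item $\sF(O)=k[X_C]/(X_C^2-t)$, with one variable for each circle $C$ of $O$. Here $1$ is a union of undotted disks, so its degree is the number of circles, and $X_C$ adds a dot to the disk bounded by $C$.
\item A saddle that merges two circles sends $1$ to $1$. A saddle that splits a circle into $C$ and $C'$ sends $1$ to $X_C+X_{C'}$.
\item $\sF\colon\Hom(O,O')\to\Hom_k(\sF(O),\sF(O'))$ is a degree-preserving bijection.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $M$ of circles of $O$, let $\alpha_M\colon\emptyset\to O$ consist of one cup for each circle, dotted if the circle is in $M$. Let $\beta_M\colon O\to\emptyset$ consist of one cap for each circle, dotted if the circle is not in $M$. Cutting necks and evaluating spheres, innermost ones first, gives $\sum_M\alpha_M\beta_M=1_O$ and $\beta_M\alpha_N=\delta_{MN}$. Hence the $\alpha_M$ are a basis of $\sF(O)$, which is (1).

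For a saddle $S$, the coefficient of $\alpha_M$ in $S\alpha_\emptyset$ is the union of spheres $\beta_MS\alpha_\emptyset$. It equals $1$ if every sphere has exactly one dot, and $0$ otherwise. This gives (2). Finally, $\sum_M\alpha_M\beta_M=1_O$ shows that $f\mapsto\sum_Mf(\alpha_M)\beta_M$ is inverse to the map in (3).
\end{proof}

\subsection{Edge variables}\label{subs:edges}
Cut a link diagram $L$ at its crossings and at finitely many further points. Call the resulting arcs and circles \emph{edges}, and put
\[
\Lambda:=k[x_e : e\text{ an edge}]\,/\,(x_e^2-t),\qquad \deg x_e=-2 .
\]
For a state $\eps$, let $I_\eps\subset\Lambda$ be the ideal generated by the sums $x_e+x_f$ such that $e$ and $f$ are joined in $L_\eps$, either at a resolved crossing or at a cut point. Dividing by $I_\eps$ identifies the variables along each circle of $L_\eps$, so Lemma~\ref{lem:tqft}(1) reads
\begin{equation}\label{eq:vertex}
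\sF(L_\eps)=\Lambda/I_\eps ,
\end{equation}
with degrees shifted by the number of circles.

For each crossing $v$, choose two edges $e,f$ ending at opposite corners of $v$, and set $u_v:=x_e+x_f$. In either resolution of $v$, opposite corners lie on different local arcs. So if a saddle $S\colon L_\eps\to L_{\eps'}$ at $v$ splits a circle into $C$ and $C'$, then $u_v$ represents $X_C+X_{C'}$. Moreover, $\sF(S)$ is $\Lambda$-linear, because a dot on an edge can slide vertically along $S$. By Lemma~\ref{lem:tqft}(2), we therefore have, for all $g\in\Lambda$,
\begin{equation}\label{eq:saddle}
\sF(S)[g]=
\begin{cases}
[g]&\text{if $S$ is a merge,}\\
[u_vg]&\text{if $S$ is a split.}
\end{cases}
\end{equation}

\section{Dot translation}\label{s:translation}
Let $L=T\cup T'$ and $L'=R(T)\cup T'$ be as in Definition~\ref{def:mutation}. Cut both diagrams at their crossings and at $P$, and use $R$ to identify the edges and crossings of $T$ with those of $R(T)$. Then $L$ and $L'$ have the same states and the same ring $\Lambda$, and we can use the same elements $u_v$ for both.

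From now on, we keep the letter $x$ for the variables of $T$ and write $y$ for those of $T'$. For $p\in P$, let $x_p$ and $y_p$ be the variables of the edges of $T$ and $T'$ that end at $p$. Let $J_\eps\subset\Lambda$ be the ideal generated by the relations at the resolved crossings alone. By Remark~\ref{rem:crossings}, it is the same for $L$ and $L'$. The end of $T$ at $p$ is attached to $T'$ at $p$ in $L$, and at $R(p)$ in $L'$. So the ideals in \eqref{eq:vertex} for $L$ and $L'$ are
\[
I_\eps=J_\eps+(x_p+y_p : p\in P)
\qquad\text{and}\qquad
I'_\eps=J_\eps+(x_p+y_{R(p)} : p\in P).
\]

\begin{definition}\label{def:translation}
Put $w:=y_a+y_{R(a)}$. The \emph{dot translation} is the $k$-algebra endomorphism $\varphi$ of $\Lambda$ given by
\[
\varphi(x_e):=x_e+w,\qquad \varphi(y_f):=y_f
\]
for all edges $e$ of $T$ and $f$ of $T'$.
\end{definition}

This is well defined because $w^2=t+t=0$, so that $(x_e+w)^2=t$. It preserves degrees, and it is an involution because $\varphi(w)=w$.

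\begin{lemma}\label{lem:translation}
We have $\varphi(u_v)=u_v$ for every crossing $v$, and $\varphi(I_\eps)=I'_\eps$ for every state $\eps$.
\end{lemma}

\begin{proof}
Each crossing lies either in $T$ or in $T'$. Hence each $u_v$, and each generator of $J_\eps$, is a sum of two $x$'s or a sum of two $y$'s. Such sums are fixed by $\varphi$, since $2w=0$. Thus $\varphi(u_v)=u_v$ and $\varphi(J_\eps)=J_\eps$.

The two arcs in the resolution of $T'$ join the four points of $P$ in pairs, so
\[
y_a+y_b+y_c+y_d\in J_\eps .
\]
Now $y_p+y_{R(p)}+w$ is zero if $p\in\{a,R(a)\}$, and is $y_a+y_b+y_c+y_d$ otherwise. Therefore, for every $p\in P$,
\[
\varphi(x_p+y_p)=x_p+y_p+w\equiv x_p+y_{R(p)}\pmod{J_\eps},
\]
and it follows that $\varphi(I_\eps)=I'_\eps$.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{s:proof}
We keep the notation of Section~\ref{s:translation}.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
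By \eqref{eq:vertex} and Lemma~\ref{lem:translation}, dot translation induces a $k$-linear isomorphism
\[
\varphi_\eps\colon\sF(L_\eps)=\Lambda/I_\eps\longrightarrow\Lambda/I'_\eps=\sF(L'_\eps)
\]
for every state $\eps$. Comparing ranks, we see that $L_\eps$ and $L'_\eps$ have the same number of circles. Hence $\varphi_\eps$ has degree zero, and corresponding saddles of $L$ and $L'$ are both merges or both splits. Since $\varphi(u_vg)=u_v\varphi(g)$, formula \eqref{eq:saddle} shows that the $\varphi_\eps$ commute with all saddle maps. The numbers $n_\pm$ agree for $L$ and $L'$ by Remark~\ref{rem:crossings}. So $\bigoplus_\eps\varphi_\eps$ is an isomorphism of graded complexes $\sF(Kh(L))\to\sF(Kh(L'))$. By Lemma~\ref{lem:tqft}(3), it comes from an isomorphism of graded complexes $Kh(L)\to Kh(L')$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. We end with two remarks.

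\begin{remark}\label{rem:taylor}
As $w^2=0$, we have $\varphi(g)=g+w\sum_e\partial g/\partial x_e$, where $e$ runs over the edges of $T$. The derivation in this formula is modelled on Shumakovitch's operator \cite{Shu14} and on the dot derivative $\partial_\bullet$ of \cite{Weh10}. For $R=R_z$, the formula has the same shape as the dot rotation $S\mapsto S+(x_a+x_c)\partial_\bullet S$ of \cite{Weh10}. There it describes how the differential of the delooped inner tangle changes, and an isomorphism remains to be constructed. Here it acts on the chain modules and is itself the isomorphism.
\end{remark}

\begin{remark}
The same substitution works for the complex of modules defined by the Frobenius algebra $\Ftwo[h,t][X]/(X^2+hX+t)$ of \cite{Kho06}, and hence for Bar-Natan homology over $\Ftwo$. In that setting $w^2+hw=t+t=0$, so $\varphi$ respects the relations $x_e^2+hx_e=t$. A split is multiplication by $u_v+h$, which $\varphi$ still fixes. Since $\varphi$ commutes with multiplication by each $y_f$, it also identifies the reduced complexes for any basepoint on $T'$.
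\end{remark}

\end{document}
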